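\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}

\title{The maximum diameter of $3$-balls, $3$-spheres and pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximum diameter of a triangulated $3$-ball on $n$ vertices is $(2-o(1))n$, so Larman's bound from 1970 is asymptotically sharp for $3$-balls. We also construct $3$-spheres of diameter $(1-o(1))n$, which asymptotically meets the Hirsch bound in the first dimension where that bound is open. For pseudomanifolds without boundary we find the exact maximum diameter in dimension three for every large $n$, and in every higher dimension for a positive fraction of all $n$. This settles the first open case of a problem of Glock, Parczyk, Rathke and Szab\'o. For the other values of $n$ we find the order of the second term.
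\end{abstract}

\section{Introduction}

The Hirsch Conjecture predicted that the diameter of a polyhedron is at most its number of facets minus its dimension. It holds up to dimension three. It fails for unbounded polyhedra of dimension four~\cite{KW} and for polytopes of dimension at least $20$~\cite{San,MSW}, and polytopes of superpolynomial diameter have recently been announced (see~\cite{CW}). For $4$-polytopes the conjecture is open. In dimension four the maximum diameter is linear in the number of facets, but the constant is unknown both for bounded and for unbounded polyhedra.

A \emph{$d$-complex} is a simplicial complex whose facets all have $d+1$ vertices. Its faces with $d$ vertices are \emph{ridges}. Its \emph{diameter} is that of its \emph{dual graph}, in which facets are adjacent if they share a ridge. Simple $4$-polytopes are dual to triangulated $3$-spheres, and unbounded simple $4$-polyhedra are dual to triangulated $3$-balls. Let $H_{\rm sph}(n)$ and $H_{\rm ball}(n)$ be the maximum diameter of a triangulated $3$-sphere and $3$-ball on at most $n$ vertices. Here the Hirsch bound is $n-4$.

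The classical upper bounds of Larman~\cite{Lar} and Barnette~\cite{Bar} use only the topology of vertex links, and they give $H_{\rm ball}(n)\le 2n$ and $H_{\rm sph}(n)\le 4n/3+O(1)$. We show that the first constant is the truth.

\begin{theorem}\label{thm:ball}
$H_{\rm ball}(n)=(2-o(1))n$.
\end{theorem}

So a better constant for $4$-polyhedra would need more than their topology. For spheres, the best lower bound we know of is about $4n/5$, from connected sums of the Klee--Walkup sphere~\cite{KW}. We raise it to the Hirsch bound.

\begin{theorem}\label{thm:sphere}
$H_{\rm sph}(n)\ge(1-o(1))n$.
\end{theorem}

Both constructions are designs: almost every pair of vertices is an edge, and each pair is scheduled to appear at one particular stage. Design theory entered the diameter problem through complexes with little topological structure. Glock, Parczyk, Rathke and Szab\'o~\cite{GPRS} used it to determine the maximum diameter of a $d$-complex with connected dual graph, for all large $n$. As the next step towards geometry they proposed \emph{pseudomanifolds}, in which moreover every ridge lies in exactly two facets. Let $H_{pm}(n,d)$ be the maximum diameter of a $d$-dimensional pseudomanifold on at most $n$ vertices. Following~\cite{CS,CN}, Bohman and Newman~\cite{BN} proved
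\[H_{pm}(n,d)=\Big(\frac{2}{(d+1)^2}+o(1)\Big)\binom nd .\]
In~\cite{GPRS} the exact value is announced for $d=2$, and the case $d\ge3$ is left as an open problem. We solve it for $d=3$.

\begin{theorem}\label{thm:three}
Let $\ell(n)=n/3$ if $3\mid n$, let $\ell(n)=5$ if $n\equiv7,11\pmod{12}$, and let $\ell(n)=0$ otherwise. For all sufficiently large $n$,
\[H_{pm}(n,3)=\floor{\frac34\floor{\frac16\Big(\binom n3-\ell(n)-4\Big)}}+1 .\]
\end{theorem}

For general complexes the counting bound is attained for every large $n$~\cite{GPRS}. For pseudomanifolds it can fail by a power of $n$, and we determine this power.

\begin{theorem}\label{thm:general}
Fix $d\ge3$ and let $n$ be sufficiently large. Put $f=\frac2{d+1}\binom nd$, and let $q$ be the smallest divisor of $n-d$ with $q\ge3$.
\begin{enumerate}
\item[(i)] If $q>d+1$ and $f\equiv2\pmod d$, then $H_{pm}(n,d)=\floor{\frac{f-2}{d+1}}+1$.
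\item[(ii)] If $q>d$, then $H_{pm}(n,d)=\frac f{d+1}+O(1)$. If $q\le d$, then $H_{pm}(n,d)=\frac f{d+1}-\Theta(n^{d+1-q})$.
\end{enumerate}
\end{theorem}

Part~(i) applies, for example, whenever $n\equiv d+1\pmod{d\cdot(d+1)!}$.

\medskip\noindent\textbf{Remark.} These results stop short of a full answer in two ways. We do not decide whether a $3$-sphere can exceed the Hirsch bound, and we do not claim that our balls and spheres come from polyhedra. Also, for $d\ge4$ we obtain no formula for $H_{pm}(n,d)$ that covers all residue classes.

\subsection{Hypergraphs}

The ridges of a $d$-pseudomanifold form a $d$-uniform hypergraph ($d$-graph), its \emph{ridge graph}. An $i$-set that lies in $t$ facets lies in $(d+1-i)t/2$ ridges. So the ridge graph has the following property.

\begin{definition}
For $0\le i\le d$ let $g_i=(d+1-i)/\gcd(d+1-i,2)$. A $d$-graph $G$ is \emph{divisible} if $g_{|S|}$ divides $\deg_G(S)$ for every set $S$ of at most $d$ vertices.
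\end{definition}

Let $h_d(f)$ be the maximum diameter of a $d$-pseudomanifold with exactly $f$ facets and any number of vertices. The next theorem says that prescribing a dense ridge graph costs nothing in diameter.

\begin{theorem}\label{thm:design}
For every $d\ge3$ there are $\alpha>0$ and $n_0$ such that every divisible $d$-graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(1-\alpha)n$ is the ridge graph of a pseudomanifold of diameter $h_d\big(2|G|/(d+1)\big)$.
\end{theorem}

\subsection{Proof overview and organization of the paper}

Theorems~\ref{thm:ball} and~\ref{thm:sphere} are proved in Section~\ref{sec:balls}, which is independent of the rest. We split the vertices into long paths, called rows. Rotating two rows past each other creates one layer of tetrahedra per step and uses up the pairs between them. An interval edge-colouring of a complete graph schedules these rotations so that no row is ever idle. The topology is then completed with few extra vertices. Interlocking cycles appear in~\cite{MW,MSW}, and joins of paths were used in~\cite{NSW} to construct many $3$-spheres.

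In Section~\ref{sec:pm} we derive Theorems~\ref{thm:three} and~\ref{thm:general} from Theorem~\ref{thm:design}. In Section~\ref{sec:design} we reduce Theorem~\ref{thm:design} to an Absorber Lemma and an Approximate Decomposition Lemma, which are proved in Sections~\ref{sec:absorber} and~\ref{sec:approx}. Two ideas there come from~\cite{GPRS}. One is to exchange two vertices whose links have been decomposed in different ways. The other is to sample short pieces by a random walk, following~\cite{GGS}. We extend the first idea so that it performs any change of the edge set allowed by divisibility. This lets us apply the refined absorbers of Delcourt and Postle~\cite{DP}, although they are made for cliques.

\subsection{Notation and tools}

We identify a hypergraph with its edge set, and $\deg_G(S)$ counts the edges containing $S$. For an $r$-graph $G$, the minimum and maximum of $\deg_G(S)$ over $(r-1)$-sets are $\delta(G)$ and $\Delta(G)$. A $d$-graph $G$ on $[n]$ is \emph{$\gamma$-sparse} if $\Delta(G)\le\gamma n$. Hierarchies are read from right to left. An $r$-graph $G$ is \emph{$F$-divisible} if, for each $i<r$, the degrees of its $i$-sets are multiples of the greatest common divisor of the degrees of the $i$-sets of $F$. We use the following special cases of known results.

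\begin{theorem}[{\cite[Theorem 9.6]{GKLO}}]\label{thm:GKLO}
For every $r$-graph $F$ on more than $r$ vertices there are $\gamma,\kappa>0$ such that the following holds for large $n$. Let $G$ be an $F$-divisible $r$-graph on $[n]$ with $\delta(G)\ge(1-\gamma)n$, and let $J$ be an $(r+1)$-graph with $\Delta(J)\le\gamma n$. Then $G$ decomposes into copies of $F$ such that any two copies share at most $r$ vertices, every $r$-set lies in the vertex sets of at most $\kappa$ copies, and no edge of $J$ lies in the vertex set of a copy.
\end{theorem}

\begin{theorem}[Refined omni-absorbers~\cite{DP}]\label{thm:DP}
For $s>d$ there is a $C$ such that the following holds for $1/n\ll\beta\le1/C$. For every $\beta$-sparse $d$-graph $X$ on $[n]$ there are a $C\beta$-sparse $d$-graph $A$ on $[n]$, disjoint from $X$, and a family $\cF$ of copies of $K_s^{(d)}$ in $X\cup A$, with every edge in at most $C$ of them, such that $L\cup A$ decomposes into members of $\cF$ for every $K_s^{(d)}$-divisible $L\subseteq X$.
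\end{theorem}

\begin{lemma}[Boost Lemma~\cite{GKLO}]\label{lem:boost}
Let $s>d$ and $1/n\ll\alpha\ll1/s$. If $G$ is a $d$-graph on $[n]$ with $\delta(G)\ge(1-\alpha)n$, then some family of $s$-cliques of $G$ covers every edge $(1/2+o(1))\binom n{s-d}$ times.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:nibble}
Fix $r$, $C$ and $\eta\in(0,1)$, and let $D\to\infty$. Let $\mathcal H$ be an $r$-graph with at most $D^C$ edges, vertex degrees at most $D$ and pair degrees at most $D^{1-\eta}$. Consider at most $D^C$ functions $\omega\colon\mathcal H\to\mathbb R_{\ge0}$, each with $\omega(\mathcal H)\ge D^{1+\eta}\max\omega$. Then some matching $\mathcal M$ satisfies $\omega(\mathcal M)=(1+o(1))\omega(\mathcal H)/D$ for all of them.
\end{theorem}

A \emph{rooted $d$-graph} has some vertices in $[n]$, its \emph{roots}. Its other vertices are \emph{new}, and every edge contains a new vertex. All our rooted graphs have at most $t$ vertices, where $t$ depends only on $d$. Call a $d$-graph on $[n]$ \emph{$\xi$-rich} if any at most $2^t$ sets of size $d-1$ have at least $\xi n$ common neighbours.

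\begin{lemma}[{\cite[Lemma 5.20]{GKLO}}]\label{lem:embed}
Let $1/n\ll\gamma\ll\gamma'\ll\xi,1/t$ and let $G$ be $\xi$-rich. Consider a family of rooted $d$-graphs such that every $S\subseteq[n]$ with $|S|<d$ lies in an edge of at most $\gamma n^{d-|S|}$ of them. Then they have edge-disjoint embeddings in $G$ that fix the roots and whose union is $\gamma'$-sparse.
\end{lemma}

\section{Proof of Theorems~\ref{thm:ball} and~\ref{thm:sphere}}\label{sec:balls}

A \emph{height function} assigns integers to facets so that adjacent facets differ by at most one. A difference of heights is a lower bound on a distance.

We need two lemmas. The first is known~\cite{Pet}.

\begin{lemma}\label{lem:interval}
If $m=2^s\ge2$, then $K_m$ has a proper edge-colouring with the colours $1,\dots,W$, where $W=2m-2-s$, in which all colours are used and the colours at each vertex are consecutive.
\end{lemma}

\begin{proof}
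This is clear for $m=2$. Let $c$ be such a colouring of $K_m$, and let $b_x$ be the least colour at $x$. Add a twin $x'$ of each vertex $x$. Colour $xx'$ with $b_x+m-1$. For $x\ne y$, colour $xy'$ with $c(xy)+m$ and $x'y'$ with $c(xy)+2m-1$. Then $x$ sees $b_x,\dots,b_x+2m-2$ and $x'$ sees $b_x+m-1,\dots,b_x+3m-3$. The number of colours grows by $2m-1$.
\end{proof}

Any two of the colour intervals intersect. Hence for every $t<W$ some vertex sees both $t$ and $t+1$.

\begin{lemma}\label{lem:fill}
Let $H$ be a compact $3$-manifold, and let $\Gamma$ be a simple graph that divides $\partial H$ into discs bounded by cycles. There is a $K=K(H,\Gamma)$ such that every triangulation $T$ of $\partial H$ that contains a subdivision of $\Gamma$ extends to a triangulation of $H$ with at most $K$ interior vertices, in which $T$ is an induced subcomplex.
\end{lemma}

\begin{proof}
Triangulate each disc $Q$ as a cone with a new apex $z_Q$, and extend this to a triangulation of $H$. After a derived subdivision relative to the boundary, the boundary is induced. So far nothing depends on $T$. Now subdivide the edges of $\Gamma$ as in $T$ by stellar subdivisions. This keeps the boundary induced. Finally, for each $Q$, glue on the cone from $z_Q$ over the triangulation that $T$ induces on $Q$. Each such step attaches a ball along a disc. The result is a triangulation of $H$ with induced boundary $T$.
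\end{proof}

\subsection{The construction}

Fix a colouring as in Lemma~\ref{lem:interval} and integers $6\le a<b\le p-7$. Let $r\ge2$ tend to infinity; in this section $O(1)$ means independent of $r$. For $x\in[m]$ let the \emph{row} $R_x$ be a path $x_{5r},x_{5r+1},\dots,x_{pr}$. Different rows are disjoint. We build one block for each colour $t$. Let $M_t$ be the matching of colour $t$ and $I_t$ its vertex set.

\medskip\noindent\textbf{Step 1: the equator.} For $x\in I_t$, close $R_x$ to a cycle $C_x=(x_i)_{i\in\mathbb Z_{pr}}$, oriented by increasing index. The vertices $x_1,\dots,x_{5r-1}$ are used for this colour only. Whenever $x<y$ are consecutive in $I_t$, identify $x_{4r-i}$ with $y_{r+i}$ for $0\le i\le r$. Then $C_x$ and $C_y$ share a path, which they traverse in opposite directions.

The edges outside the shared paths form a single directed cycle $E_t$. It passes through the rows $R_x$, $x\in I_t$, in decreasing order of $x$, with further vertices between consecutive rows.

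\medskip\noindent\textbf{Step 2: the layers.} For $xy\in M_t$ put $u_i=x_i$ and $v_i=y_{5r-i}$. For $6r\le j\le(p-6)r$, call $u_iv_{i+j}$ a \emph{cross edge of difference $j$}.

The indices $i$ and $i+j$ cannot both lie in $[0,5r]$ modulo $pr$. So one end of a cross edge is an inner vertex of a row, and that vertex lies on only one of the cycles. It follows that all cross edges of this colour are distinct, and that none is an edge of a cycle. Cross edges of different colours are distinct too, since two rows are matched only once.

Let $S_j$ consist of the triangles
\[u_iu_{i+1}v_{i+j+1}\quad\text{and}\quad u_iv_{i+j}v_{i+j+1}\qquad(i\in\mathbb Z_{pr},\ xy\in M_t).\]
For each $xy$ they form an annulus with oriented boundary $C_x+C_y$. The annuli are glued along the shared paths. Hence $S_j$ is a connected orientable surface with boundary $E_t$. \emph{Layer $j$} consists of the tetrahedra
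\[u_iu_{i+1}v_{i+j+1}v_{i+j+2}\qquad(i\in\mathbb Z_{pr},\ xy\in M_t).\]
Each of them flips a cross edge of difference $j$ into one of difference $j+2$. Every triangle of $S_j$ and every triangle of $S_{j+1}$ lies in exactly one tetrahedron of layer $j$.

\medskip\noindent\textbf{Step 3: the block.} View each annulus as $(\mathbb R/p\mathbb Z)\times[0,1]$, with $u_i=(i/r,0)$, $v_i=(i/r,1)$ and straight cross edges. Then all $S_j$ triangulate one surface $\Sigma$, which does not depend on $r$.

Take a Heegaard splitting of $S^3$ whose genus is that of $\Sigma$, and remove an open ball that meets the splitting surface in a disc. This writes a $3$-ball as $H^-\cup H^+$, where $H^-\cap H^+=\Sigma$ and each $\partial H^\pm$ is the union of $\Sigma$ and a disc. Triangulate $\partial H^-$ by $S_{ar}$ and the cone $c_{t-1}*E_t$. Triangulate $\partial H^+$ by $S_{br}$ and the cone $c_t*E_t$. Here $c_0,\dots,c_W$ are new vertices.

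For $j\in\{ar,br\}$, the cycles $C_x$ and the edges $u_{ir}v_{ir+j}$ divide the corresponding boundary into discs, in a way that does not depend on $r$. So Lemma~\ref{lem:fill} triangulates $H^-$ and $H^+$ with $O(1)$ interior vertices and induced boundaries. Insert the layers $ar,\dots,br-1$ between them. Each inserted tetrahedron is attached along two adjacent triangles and introduces a new edge, so the topology does not change.

We obtain a triangulated $3$-ball $B_t$ with boundary $(c_{t-1}*E_t)\cup(c_t*E_t)$. Every interior face of $B_t$ contains an interior vertex or a cross edge.

\medskip\noindent\textbf{Step 4: joining the blocks.} Suppose we have built a ball that contains $B_1,\dots,B_t$ and has $c_t*E_t$ in its boundary. The cycles $E_t$ and $E_{t+1}$ meet exactly in the rows indexed by $I_t\cap I_{t+1}\ne\emptyset$. They traverse these rows in the same cyclic order and direction. All other vertices of $E_{t+1}$ are unused so far, because the colours at each vertex of $K_m$ are consecutive.

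In each gap between common rows, a path $P$ of $E_t$ and a path $P'$ of $E_{t+1}$ form a cycle. Take a new vertex $z$ and attach the ball $c_t*z*(P\cup P')$ along the disc $c_t*P$. Once all gaps are treated, $c_t*E_{t+1}$ lies in the boundary, and we attach $B_{t+1}$ along this disc. By the last sentence of Step~3, no other face of $B_{t+1}$ is already present. At the end we have a triangulated $3$-ball $B(a,b)$.

\medskip
Put $L=(b-a)r$. In $B_t$, give height $(t-1)L$ to the tetrahedra of $H^-$, height $(t-1)L+i$ to those of the $i$-th layer, and height $tL$ to those of $H^+$. The tetrahedra added between $B_t$ and $B_{t+1}$ also get height $tL$. This is a height function, and it takes the values $0$ and $WL$.

\subsection{Deducing the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The ball $B(6,p-7)$ has at most $m(p+5W)r+O(1)$ vertices and diameter at least $W(p-13)r$. Let $r$, then $p$, then $m$ tend to infinity. Since $W/m\to2$, we get $H_{\rm ball}(n)\ge(2-o(1))n$.

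For completeness we give Larman's argument for the upper bound. In a $3$-ball, take as height the distance from a fixed facet. The heights of the facets containing a given vertex form an interval. Put $t_0=-1$. Among the vertices of facets of height $t_{i-1}+1$, let $w_i$ be one whose interval ends latest, say at $t_i$. Continue until the maximum height is reached. By this choice, every vertex meets at most two of the ranges $(t_{i-1},t_i]$.

The link of $w_i$ is a disc or a $2$-sphere, so it is vertex decomposable~\cite{PB}. Hence any two of its triangles are joined by a path that never returns to a vertex it has left. Take such a path from height $t_{i-1}+1$ to height $t_i$. A final segment of it stays in the $i$-th range and has at least $t_i-t_{i-1}$ triangles, so it has at least that many vertices. Summing over $i$ shows that the maximum height is less than $2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
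Let $p$ be even. The balls $B(6,p/2-1)$ and $B(p/2,p-7)$ have the same boundary. Glue them along it, keeping their interior vertices distinct. In either ball, every interior face contains an interior vertex or a cross edge, and the two balls use disjoint sets of differences. So they meet only in their boundary, and their union is a triangulated $3$-sphere.

Both balls have $L=(p/2-7)r$, so the two height functions agree across every boundary triangle. The sphere has at most $m(p+10W)r+O(1)$ vertices and diameter at least $W(p/2-7)r$. The ratio tends to $1$ as before.
\end{proof}

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:general}}\label{sec:pm}

From now on $k=d+1$. We first study $h_d$, and then the divisibility conditions. The inequality in the next lemma is classical and also underlies the upper bound in~\cite{BN}. We need its equality case as well. Boundaries are taken modulo $2$.

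\begin{lemma}\label{lem:cut}
Let $d\ge2$, and let the facets of a $d$-pseudomanifold be partitioned into $A,L,B$, where $A$ and $B$ are non-empty and have no adjacency between them. Then $|L|\ge k$. If $|L|=k$, then there are a $k$-set $X$ and a family $A\subseteq A'\subseteq A\cup L$ with $\partial A'=\partial X$, and the members of $L$ contain distinct $d$-subsets of $X$.
\end{lemma}

\begin{proof}
The only non-zero $d$-cycle of a pseudomanifold is the sum of all its facets. So $\partial A$ is a non-trivial $(d-1)$-cycle in the complex generated by $L$. By the nerve theorem, the nerve of $L$ has non-zero homology in dimension $d-1$. Hence $|L|\ge k$.

If $|L|=k$, the nerve is the boundary of a simplex. Then for each $F\in L$ some vertex $x_F\notin F$ lies in all other members of $L$. Let $X=\{x_F:F\in L\}$. Suppose $\partial X=\partial L'$ for some $L'\subseteq L$. Then $L'\cup\{X\}$ is a $d$-cycle with at most $d+2$ simplices, so it bounds a $(d+1)$-simplex. This forces all members of $L$ to share a vertex, which is false. So $\partial X$ is also non-trivial. The homology group has rank one, so $\partial X=\partial A+\partial L'$ for some $L'\subseteq L$. Take $A'=A\cup L'$.
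\end{proof}

Applying this to the distance layers around a facet gives
\begin{equation}\label{eq:upper}
h_d(f)\le\floor{(f-2)/k}+1 .
\end{equation}

For lower bounds we use stackings. Suppose $X$ is a facet, the other facets carry a height function, and the heights of the $k$ neighbours of $X$ differ by at most one. Choose $x\in X$ such that the neighbour across $X-x$ is highest. Subdivide $X$ with a new vertex $y$. For $z\in X-x$, give $X-z+y$ the height of the old neighbour across $X-z$ plus one. The hypotheses now hold for $X-x+y$ in place of $X$. The number of facets and the sum of the neighbours' heights have both grown by $d$.

Start from the boundary of a simplex, with one facet of height $0$ and $d$ facets of height $1$. Together with~\eqref{eq:upper}, repeated stacking gives
\begin{equation}\label{eq:stacked}
h_d(dN+2)=\floor{dN/k}+1\qquad(N\ge1).
\end{equation}
For $d=3$ we can also start from the join of two triangle boundaries. Its dual graph is $K_3\square K_3$. Take as height the distance from a facet, and let $X$ be at distance two from it. The neighbours of $X$ have heights $1,1,2,2$, so
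\begin{equation}\label{eq:join}
h_3(3N+3)\ge\floor{3N/4}+1\qquad(N\ge2).
\end{equation}

Finally, let $X$ be at distance $D$ from some facet, and take as height the distance from that facet, truncated at $D-1$. All neighbours of $X$ have equal height. So we may perform $k$ stackings that remove the vertices of $X$ \emph{in any order}, and afterwards the neighbours again have equal height. Such a \emph{round} adds $dk$ facets and increases the distance by at least $d$. Hence $h_d(f+dk)\ge h_d(f)+d$. In view of~\eqref{eq:upper},
\begin{equation}\label{eq:periodic}
h_d(f+dk)=h_d(f)+d\qquad\text{for all large $f$ with $kf$ even.}
\end{equation}
Pseudomanifolds exist for all these $f$: take connected sums of copies of $\partial\Delta^{d+1}$ and $\partial\Delta^2*\partial\Delta^{d-1}$, which add $d$ and $3d-2$ facets. In particular $h_d(f)=f/k+O(1)$.

In dimension three we can sharpen~\eqref{eq:upper}.

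\begin{lemma}\label{lem:three}
A $3$-pseudomanifold with $f$ facets and diameter $D$ satisfies $f-2\ge3\ceil{4(D-1)/3}$.
\end{lemma}

\begin{proof}
Suppose not, and put $e=f-2-4(D-1)\ge0$. Then either $e=0$ and $3\nmid f-2$, or $e=1$ and $f-2\equiv2\pmod3$.

Let $F,F'$ be facets at distance $D$, and let $L_0,\dots,L_D$ be the distance layers around $F$. For each $0<i<D$ with $|L_i|=4$, Lemma~\ref{lem:cut} gives a set $X_i$ and a family $A_i$ with $\partial A_i=\partial X_i$, consisting of the earlier layers and a part of $L_i$. Let also $X_0=F$, $A_0=\{F\}$ and $X_D=F'$, and let $A_D$ contain all facets except $F'$.

For consecutive indices $i<j$ among these with $A_i\ne A_j$, form the \emph{piece} $P=(A_j\setminus A_i)\cup\{X_i,X_j\}$. Every ridge of $P$ lies in two of its facets. Also $P$ is strongly connected, since the only families of original facets with boundary $\partial X_i$ are $A_i$ and its complement. So the pieces are pseudomanifolds, and the numbers $|P|-2$ sum to $f-2$.

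A $3$-pseudomanifold with $v$ vertices has at least $3v-10$ facets~\cite{Klee}. So a piece with at most $10$ facets lies on six vertices. The complements of its facets form a graph in which every triple spans zero or two edges, that is, a complete bipartite graph. Hence $|P|\in\{5,8,9\}$, and if $|P|=9$ then the dual graph is $K_3\square K_3$.

Suppose $j=i+1$, so that $|P|\le10$. If $j=D$, then $|P|\le7$. Otherwise $X_i$ and $X_j$ dominate the dual graph of $P$, which no two vertices of $K_3\square K_3$ do. In both cases $3$ divides $|P|-2$.

So $e=1$, some layer $L_{i+1}$ has five facets, and the piece $P$ containing it has $|P|-2\equiv2\pmod 3$. As $|P|\le15$, this means $|P|=13$. Thus $P$ has six facets from $L_i\cup L_{i+2}$, and both of these layers have size four.

Split the vertices of $P$ so that every vertex star is strongly connected. This preserves the dual graph, and there are still at most seven vertices. So $X_i$ and $X_{i+2}$ share a vertex $u$. It lies in at least four of the six facets just mentioned. By Lemma~\ref{lem:cut} applied to its link, it lies in at least three facets of $L_{i+1}$. The link is therefore a $2$-pseudomanifold on at most six vertices with at least nine triangles, hence with exactly ten.

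The three facets avoiding $u$ have this link as their boundary. Since the link is strongly connected, they are connected in the dual graph. But then their boundary has at most eight triangles, a contradiction.
\end{proof}

The next lemma is proved in Section~\ref{sec:chains}.

\begin{lemma}\label{lem:leave}
Let $0\le j<d$, and suppose $g_i\mid\binom{n-i}{d-i}$ for all $j<i\le d$. Then there is an $o(1)$-sparse $d$-graph $L$ with $O(n^j)$ edges such that $K_n^{(d)}\setminus L$ is divisible.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $s=n-d$ and $m=k-i$. An $i$-set has degree $\binom{s+m-1}{m-1}$ in $K_n^{(d)}$, and
\[s\binom{s+m-1}{m-1}=m\binom{s+m-1}{m}.\]
If $m<q$, then $\gcd(s,m)\le2$, so this degree is a multiple of $g_i$. If $m=q$, it is not. Indeed, either $q$ is an odd prime and the degree is $1$ modulo $q$, or $q=4$ and the degree is odd.

If $q>k$, then $K_n^{(d)}$ is divisible, and Theorem~\ref{thm:design} gives $H_{pm}(n,d)\ge h_d(f)$. No pseudomanifold on $[n]$ has more than $f$ facets. So the claims follow from \eqref{eq:upper}, \eqref{eq:stacked} and~\eqref{eq:periodic}.

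If $q\le k$, then every $(k-q)$-set lies in a $d$-set that is not a ridge. So $\Omega(n^{k-q})$ of the $d$-sets are missed, and~\eqref{eq:upper} gives the upper bound. The lower bound follows from Lemma~\ref{lem:leave} with $j=k-q$, Theorem~\ref{thm:design} and~\eqref{eq:periodic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A $3$-graph is divisible if and only if its size is even and its vertex degrees are multiples of $3$. We find the smallest possible complement $L$ of such a graph on $[n]$.

If $3\mid n$, all degrees of $L$ are $1$ modulo $3$, so $|L|\ge n/3$. A perfect matching has $n/3$ edges. Four triples sharing one vertex, together with a perfect matching of the other $n-9$ vertices, have $n/3+1$ edges. One of the two has the right parity.

If $3\nmid n$, all degrees of $L$ are multiples of $3$. We can take $L=\emptyset$ unless $\binom n3$ is odd, that is, unless $n\equiv3\pmod4$. In that case $|L|$ is odd and at least $4$, and a tight $5$-cycle works.

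So the largest divisible $3$-graph $G$ has $2f$ edges, where $f=\floor{(\binom n3-\ell(n))/2}$. Put $N=\floor{(f-2)/3}$. Lemma~\ref{lem:three} gives $H_{pm}(n,3)\le\floor{3N/4}+1$. If $f=3N+4$, delete a copy of $K_4^{(3)}$ from $G$, which keeps it divisible. Now Theorem~\ref{thm:design} with~\eqref{eq:stacked} or~\eqref{eq:join} gives equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:design}}\label{sec:design}

\subsection{Key Lemmas}

We first describe a round of stackings in terms of its ridges. Let $v_1,\dots,v_{2k}$ be distinct. The \emph{prism} from $Y=\{v_1,\dots,v_k\}$ to $Y'=\{v_{k+1},\dots,v_{2k}\}$ has the \emph{windows} $\{v_i,\dots,v_{i+k}\}$ for $i\in[k]$. Its facets are the sets $\{v_i,\dots,v_{i+k}\}\setminus\{v_{i+j}\}$ with $j\in[d]$. Its ridges are the $d$-subsets of the windows. Exactly $\rho:=dk^2/2$ of them do not lie in $Y$.

\begin{definition}
A \emph{tube} is a sequence $Y_0,\dots,Y_R$ of $k$-sets, $R\ge0$, with a prism from each set to the next, such that the $d$-subsets of the sets $Y_j$ and the remaining ridges of the prisms are all distinct. The two prisms at $Y_j$ may order it differently. We identify a tube with its $d$-graph of ridges. Its \emph{ends} are $Y_0$ and $Y_R$, and their $d$-subsets are its \emph{end ridges}.
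\end{definition}

A tube with $R\ge1$ becomes a pseudomanifold when its ends are added as facets. So tubes are divisible. Call a $d$-graph \emph{admissible} if it is divisible and its size is a multiple of $\rho$.

\begin{lemma}[Absorber Lemma]\label{lem:absorber}
Let $1/n\ll\alpha\ll\gamma\ll1/d$. Let $G$ be a $d$-graph on $[n]$ with $\delta(G)\ge(1-\alpha)n$, and let $X\subseteq G$ be $\alpha$-sparse. Then $G\setminus X$ contains a tube $T$ and a $d$-graph $A$ disjoint from $T$ such that $T\cup A$ is $\gamma$-sparse and the following holds. If $L\subseteq X$ and $L\cup A$ is admissible, then $T\cup A\cup L$ is a tube with the same ends as $T$.
\end{lemma}

\begin{lemma}[Approximate Decomposition Lemma]\label{lem:approx}
Let $1/n\ll\eps\ll\gamma\ll1/d$. Every $d$-graph $G$ on $[n]$ with $\delta(G)\ge(1-\gamma)n$ contains edge-disjoint tubes whose end ridges, together with the uncovered edges, form an $\eps$-sparse $d$-graph.
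\end{lemma}

\begin{lemma}\label{lem:link}
Let $1/n\ll\gamma\ll\gamma'\ll\xi,1/d$. Let $T_1,\dots,T_m$ be edge-disjoint tubes whose end ridges form a $\gamma$-sparse $d$-graph, and let $G$ be $\xi$-rich and disjoint from them. Then a $\gamma'$-sparse subgraph of $G$ joins $T_1,\dots,T_m$, in this order, into one tube.
\end{lemma}

\begin{proof}
Join the last end of $T_j$ to the first end of $T_{j+1}$ by three prisms through two sets of new vertices. Apply Lemma~\ref{lem:embed} to the added ridges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:design}}

Let $1/n\ll\eps\ll\eps'\ll\alpha\ll\gamma\ll1/d$ and $f=2|G|/k$. By~\eqref{eq:periodic} there is a pseudomanifold $M_0$ of bounded size, with $f-Rdk$ facets and diameter $h_d(f)-Rd$ for some $R$. Let $Y_0$ be a facet in a diametral pair. Embed the ridge graph of $M_0$ in $G$ greedily, and delete it from $G$.

Form $X$ by keeping each remaining edge with probability $\alpha$. By Chernoff's bound we may assume that $X$ is $2\alpha$-sparse and $\xi$-rich, where $\xi=\xi(\alpha,d)>0$. Lemma~\ref{lem:absorber}, with $2\alpha$ in place of $\alpha$, gives $T$ and $A$. Apply Lemma~\ref{lem:approx} to the edges outside $X\cup T\cup A$.

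By Lemma~\ref{lem:embed}, an $\eps'$-sparse part of $X$ extends every edge left uncovered to a $k$-clique, which is a tube without prisms. The rest of $X$ is still $\xi/2$-rich. Use it and Lemma~\ref{lem:link} to join $Y_0$, $T$ and all the other tubes into one tube that starts at $Y_0$.

Remove the facet $Y_0$ from $M_0$, and add the prisms and the last end of this tube. Since no ridge is repeated, this is a pseudomanifold with the dual graph of $M_0$ after some rounds of stackings. Its ridge graph is divisible and has size $kf/2$ modulo $\rho$. The edges it misses form a graph $L\cup A$ with $L\subseteq X$, and this graph is therefore admissible.

Replace $T$ by the tube $T\cup A\cup L$. The ridge graph is now the original $G$, so the number of rounds is exactly $R$. The diameter is at least that of $M_0$ plus $Rd$, which is $h_d(f)$. \qed

\section{Absorber Lemma}\label{sec:absorber}

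\subsection{Chains}\label{sec:chains}

An \emph{$r$-chain} is a finitely supported integer function on $r$-sets. Degrees, links, divisibility and admissibility extend to chains by linearity. The \emph{total} of a chain is the degree of $\emptyset$. Chains on disjoint vertex sets are multiplied by taking unions of edges. A \emph{signed graph} is a chain $Z=Z^+-Z^-$ with values in $\{0,\pm1\}$.

An $i$-chain is \emph{null} if all sets of size less than $i$ have degree zero. An example is an \emph{$i$-octahedron} $(u_1-v_1)\cdots(u_i-v_i)$, on $2i$ distinct vertices. A \emph{hat} on a $d$-set $e$ is a signed graph
\[e-\prod_{v\in e}(v-p_v),\]
where the vertices $p_v$ are new. It has the same degrees as $e$ on all sets of size less than $d$, and each of its edges contains a new vertex.

The next lemma is a sparse form of a theorem of Graver and Jurkat~\cite{GJ}. The one after it adapts the balancers and shifters of~\cite{GKLO}.

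\begin{lemma}\label{lem:octa}
On any finite set $V$, the null $i$-chains are generated by a family $\cO_i$ of octahedra such that each $i$-set is an edge of $O(1)$ of them.
\end{lemma}

\begin{proof}
Order $V$ and use induction on $i$, starting from the empty product. For each $v$ with at least $2i-1$ predecessors and each $O$ in the family $\cO_{i-1}$ on these predecessors, take $(v-w)O$, where $w$ is the last predecessor not in $O$. An edge of this octahedron determines $v$ up to $O(1)$ choices, which gives the multiplicity bound.

The link of the last vertex of a null chain is null. So we can eliminate vertices one at a time until at most $2i-1$ remain. There the complement of an edge has fewer than $i$ vertices, and inclusion--exclusion shows that the chain is zero.
\end{proof}

Fix positive integers $m_0,\dots,m_{d-1}$ and put $m_d=1$. Let $\cL$ be the set of $d$-chains $Z$ with $m_{|S|}\mid\deg_Z(S)$ for all $S$. The link of an $i$-set in such a chain is a $(d-i)$-chain $\Lambda$ with $m_{i+|S|}\mid\deg_\Lambda(S)$ for all $S$. Among all $(d-i)$-chains with this property, fix one, $\Lambda_i$, of least positive total. This total divides all the other totals.

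If $O$ is an $i$-octahedron, then only sets containing an edge of $O$ can have non-zero degree in $O\Lambda$. In particular $O\Lambda\in\cL$. Given a sufficiently large set $V$, choose for each $O\in\cO_i$ a copy $\Lambda_O$ of $\Lambda_i$ on $V\setminus V(O)$. We call $O\Lambda_O$ a \emph{generator of level $i$}.

\begin{lemma}\label{lem:generate}
Let $j\le d$. Every $Z\in\cL$ on $V$ has the same degrees on all sets of size at most $j$ as some integer combination of generators of level at most $j$. Level $0$ is not needed if $Z$ has total zero. For $V=[n]$, the copies $\Lambda_O$ can be chosen so that each $(d-1)$-set lies in an edge of $O(\log^2n)$ generators of level less than $d$.
\end{lemma}

\begin{proof}
Suppose the degrees of $Z$ vanish on all sets of size less than $i$. Then its degrees on $i$-sets form a null $i$-chain, whose values are multiples of the total of $\Lambda_i$. By Lemma~\ref{lem:octa}, generators of level $i$ cancel these degrees without affecting smaller sets. Do this for $i=0,\dots,j$.

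For the last claim, place the copies independently and uniformly at random. Each $a$-set lies in an edge of $O(n^{i-a})$ members of $\cO_i$. So the expected count for a given $(d-1)$-set is $O(1)$, and Chernoff's bound applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leave}]
Take $m_i=g_i$ for $i>j$ and $m_i=1$ otherwise, so that $K_n^{(d)}\in\cL$. Apply Lemma~\ref{lem:generate} to $K_n^{(d)}$ and reduce the coefficients modulo $k!$. We get a chain $Z$ with $O(n^j)$ edges such that $K_n^{(d)}-Z$ is divisible. Modulo $k!$ we can write $Z\equiv-\sum_{e\in E}e$, where $E$ is a multiset of $O(n^j)$ edges and each $(d-1)$-set lies in $O(\log^2n)$ of them.

For each $e\in E$ take a clique $Q_e$ on $e$ and some new vertices, all of whose degrees on sets of size less than $d$ are multiples of $k!$. The order $d-1+d!\,k!$ works. Embed the rooted graphs $Q_e-e$ by Lemma~\ref{lem:embed}, and let $L$ be their union. Its degrees on sets of size less than $d$ agree with those of $Z$ modulo $k!$.
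\end{proof}

\subsection{Constructing switchers}

\begin{definition}
A \emph{switcher} for a signed $d$-graph $Z$ consists of two lists of edge-disjoint tubes, its \emph{positive} and \emph{negative state}, such that corresponding tubes have the same ends. Their unions must be $Z^+\cup B$ and $Z^-\cup B$, where every edge of the \emph{body} $B$ has a vertex outside $V(Z)$.
\end{definition}

Call a $d$-chain \emph{elementary} if it is divisible and has the form $(u-v)D$. The next proof follows the switcher construction of~\cite{GPRS}.

\begin{lemma}\label{lem:elementary}
Every elementary signed graph has a switcher.
\end{lemma}

\begin{proof}
A \emph{site} is a tube with two prisms on distinct vertices $v_1,\dots,v_{3k}$, and its \emph{centre} is $v_{k+1}$. In a site of type~1, both prisms use the natural order. In a site of type~2, the second prism exchanges $v_{k+1}$ and $v_{k+2}$. Let $F_1$ and $F_2$ be the links of the centres, and let $F$ be their disjoint union.

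An $i$-set that lies in $\tau\ge1$ windows has degree $m+\tau\binom m2$, where $m=k-i$. Note that $\gcd\big(m,\binom m2\big)=g_i$. The two centres have $\tau=k+1$ and $\tau=k+2$, so $\gcd(|F_1|,|F_2|)=g_1$. For $2\le i<d$, a site of type~1 has $i$-sets through its centre with $\tau=1$ and with $\tau=2$. So the greatest common divisor of the degrees of the $(i-1)$-sets of $F$ divides $g_i$.

Let $Z=(u-v)(D^+-D^-)$. Since $g_1$ divides $|D^+|-|D^-|$, we can make the two sizes equal by adding disjoint copies of $F_1$ and $F_2$, on new vertices, to $D^+$ or to $D^-$. Let $U$ be the vertex set of the enlarged graphs.

Take a large set $V\supseteq U$, avoiding $u$ and $v$, on which the complete $(d-1)$-graph is $F$-divisible. For each $(d-1)$-subset of $U$ that is not in $D^+$, delete a copy of $F$ containing it, whose other vertices are private and lie outside $U$. What remains is an $F$-divisible graph $H\cup D^+$, where $H$ has no edge inside $U$. By the previous paragraphs, $H\cup D^-$ is $F$-divisible too.

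Apply Theorem~\ref{thm:GKLO} to $H\cup D^+$ with $J=\binom Ud$. Add to $J$ all $d$-subsets of the vertex sets of the resulting copies. Then $\Delta(J)$ is still bounded, so we can apply the theorem to $H\cup D^-$. Now no $d$-set lies in the vertex sets of two copies, and no copy contains $d$ vertices of $U$.

Complete every copy of $F_1$ and $F_2$ in the two decompositions to a site, using new vertices for the non-neighbours of the centre. In the positive state, the centre is $u$ for the first decomposition and $v$ for the second. In the negative state these are exchanged. Each copy that we added to $D^+$ gets one more site, with centre $v$ in the positive state and $u$ in the negative state. For copies added to $D^-$ we do the opposite.

The ridges that avoid the centres are distinct, do not depend on the state, and are not contained in $V(Z)$. Both states cover once each union of $u$ or $v$ with an edge of $H$ or of an added copy. The remaining ridges form $Z^+$ in the positive state and $Z^-$ in the negative state.
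\end{proof}

\begin{lemma}\label{lem:switcher}
Every admissible signed graph $Z$ has a switcher in which each edge of the body meets $V(Z)$ in a subset of an edge of $Z$.
\end{lemma}

\begin{proof}
Assume first that $Z$ has total zero. Call a chain \emph{local} if its vertex set meets $V(Z)$ in a subset of an edge of $Z$.

\medskip\noindent\textbf{Step 1.} We write $Z$ as a sum of local elementary chains. For $j=d,\dots,1$ in turn, suppose that each edge of the current chain meets $V(Z)$ in at most $j$ vertices, all lying in one edge of $Z$. For each $j$-set $S\subseteq V(Z)$ with non-zero link $\Lambda$, subtract $\Lambda\prod_{v\in S}(v-y_v)$, where the $y_v$ are new. This chain is local and elementary, and afterwards the assumption holds for $j-1$.

The final chain is divisible, has total zero and avoids $V(Z)$. Apply Lemma~\ref{lem:generate} with $m_i=g_i$ and $j=d$, on a set disjoint from $V(Z)$. It writes this chain as a combination of generators of positive level, and these are elementary.

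\medskip\noindent\textbf{Step 2.} The summands may overlap heavily, so we replace their edges by hats. Write a summand as $(u-v)\sum_j\sigma_jT_j$, with signs $\sigma_j$ and with the $(d-1)$-sets $T_j$ listed with multiplicity. Using new vertices, put $O_j=\prod_{w\in T_j}(w-p_{j,w})$. Then $uT_j-(u-p_j)O_j$ and $vT_j-(v-p'_j)O_j$ are hats on $uT_j$ and $vT_j$. Substituting them turns the summand into
\[(u-v)\sum_j\sigma_j(T_j-O_j)+\sum_j\sigma_j(p_j-p'_j)O_j .\]
This is a sum of edge-disjoint local elementary signed graphs.

\medskip\noindent\textbf{Step 3.} The signs of all hats on a given $d$-set $e$ sum to $Z(e)$. Pair hats of opposite signs. If $Z(e)=\pm1$, one hat $h$ is left over, and we add the octahedron $\pm(e-h)$. For a pair $h,h'$ with signs $+,-$, write $e=\{e_1,\dots,e_d\}$ and let $p_l,p'_l$ be the new vertices of the two hats. We add
\[h'-h=\sum_{l=1}^d(p'_l-p_l)\prod_{a<l}(e_a-p'_a)\prod_{a>l}(e_a-p_a).\]
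An edge can occur in the $l$-th octahedron only if $l$ is the last position where it uses $p'$ or the first where it uses $p$. So each edge of $h$ or $h'$ occurs in exactly one of these octahedra. Every other edge that occurs does so in exactly two, with opposite signs.

We have now written $Z$ as a sum of local elementary signed graphs. Each edge of $Z$ occurs in exactly one of them. Every other edge that occurs contains a new vertex and occurs in exactly two, with opposite signs. Take a switcher from Lemma~\ref{lem:elementary} for each summand, with disjoint sets of new vertices, and operate them all together. This is the required switcher.

\medskip
In general the total of $Z$ is a multiple of $\rho$. On new vertices, take tubes $T^+$ and $T^-$ with at least two prisms each, which share exactly their ends and for which $|T^+|-|T^-|$ is the total of $Z$. Take a switcher for $Z-T^++T^-$. Add $T^+$ to its positive state and $T^-$ to its negative state.
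\end{proof}

\subsection{Proof of the Absorber Lemma}

Let $\alpha\ll\gamma'\ll\gamma$. Choose $s>d$ such that $K_s^{(d)}$ is admissible, for example $s=d-1+\rho\,d!\,k!$. Put $N=s!$.

Take the generators of level less than $d$ given by Lemma~\ref{lem:generate}, where $\cL$ is the set of admissible chains. For each generator form $N-1$ \emph{shifters}, by replacing its edges, counted with multiplicity, by hats. Embed the shifters edge-disjointly in $G\setminus X$ by Lemma~\ref{lem:embed}. Each shifter is an admissible signed graph, with the same degrees as its generator on all sets of size less than $d$.

Let $X'$ consist of $X$, the edges of the shifters and the non-edges of $G$. It is $3\alpha$-sparse. Theorem~\ref{thm:DP} applied to $X'$ gives a $d$-graph $A_0\subseteq G$ and a family $\cF$ of cliques. The case $L=\emptyset$ of that theorem shows that $A_0$ is admissible.

For every shifter and every member of $\cF$, take a switcher from Lemma~\ref{lem:switcher}. They have bounded size. By the last property in that lemma, each $S\subseteq[n]$ with $|S|<d$ lies in an edge of $O(\alpha n^{d-|S|})$ of their bodies. So Lemma~\ref{lem:embed} embeds the bodies edge-disjointly in $G\setminus(X'\cup A_0)$, with a $\gamma'$-sparse union.

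Put all switchers in their negative state. Join their tubes into one tube $T$ by Lemma~\ref{lem:link}, using unused edges of $G\setminus(X'\cup A_0)$. Let $A$ consist of $A_0$ and the positive parts of the shifters. Then $T\cup A$ is $\gamma$-sparse.

Now let $L\subseteq X$ be such that $L\cup A$ is admissible. Then $L'=(L\cup A)\setminus A_0$ is admissible too, and $L'\subseteq X'$. Changing the state of the switcher of a shifter $Z$ replaces $T$ by $T+Z$ and $L'$ by $L'-Z$. By Lemma~\ref{lem:generate}, with coefficients reduced modulo $N$, some set of such changes makes all degrees of $L'$ on sets of size less than $d$ multiples of $N$.

Then $L'$ is $K_s^{(d)}$-divisible, so $L'\cup A_0$ decomposes into members of $\cF$. Put their switchers in the positive state. No end has moved, and the tube now covers the original $T\cup A\cup L$. \qed

\section{Approximate Decomposition Lemma}\label{sec:approx}

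\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $1/n\ll\theta\ll\eps$ and $R=\ceil{1/\theta}$. Apply Lemma~\ref{lem:boost} with $s=2k$. Give weight $1+\theta$ to the cliques in the resulting family, and weight $\theta$ to all other $2k$-cliques of $G$. Every edge then has total weight $(1/2\pm2\theta)\binom n{2k-d}$.

Define a random walk on the $k$-cliques of $G$. From $Y$, choose a $2k$-clique $K\supseteq Y$ with probability proportional to its weight. Move to $Y'=K\setminus Y$, and order $Y$ and $Y'$ uniformly at random to obtain a prism. This walk is reversible. Start it in the stationary distribution, in which the probability of $Y$ is proportional to the weight of the cliques containing it, and run it for $R$ steps.

Each prism is then a uniformly random ordering of a clique chosen according to the weights. So each of the $\ell=k+R\rho$ ridge positions equals a given edge with probability $(1\pm9\theta)/|G|$.

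Put $M=n^{k(R+1)}$. Every $k$-clique lies in $\Omega(n^k)$ cliques of order $2k$, so every outcome has probability $O_\theta(1/M)$. Hence two given edges are both ridges with probability $O_\theta(n^{-d-1})$. The same bound holds for the event that a given edge is a ridge and some vertex is repeated.

An outcome without repeated vertices is a tube. If it has probability $\pi$, put $\floor{M\pi|G|/\ell}$ copies of its ridge set into an auxiliary hypergraph $\mathcal H$, and add a private vertex to each copy. Then $\mathcal H$ has vertex degrees at most $D=(1+9\theta)M$ and pair degrees $O_\theta(M/n)$.

For a $(d-1)$-set $S$, let $\omega_S$ count the ridges of a tube that contain $S$ and are not end ridges. Rounding and repeated vertices lose $o(M)$ at each edge of $G$, and only $2k$ of the $\ell$ positions are end ridges. So
\[\omega_S(\mathcal H)\ge(1-O(\theta))M\deg_G(S).\]
Theorem~\ref{thm:nibble}, with $\eta=1/(2k(R+1))$, gives edge-disjoint tubes whose other ridges cover all but $O(\theta n)$ of the edges at each $S$.
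\end{proof}

\section{Concluding Remarks}

\paragraph{The Hirsch bound for $3$-spheres.}
We expect Theorem~\ref{thm:sphere} to be sharp, for a reason that is only heuristic. In a sphere, the surfaces between consecutive distance layers can be taken connected. Euler's formula then suggests that an average vertex needs about two new neighbours per layer, which is the rate in our construction. If every vertex needed two, Larman's argument would give the bound $n$. However, single vertices can manage with $3/2$, and we have not been able to show that they are of no use.

\paragraph{Convexity.}
The blocks of Section~\ref{sec:balls} are completed by purely topological means. It would be very interesting to know whether convex $4$-polytopes can have diameter $(1-o(1))n$, and whether unbounded $4$-polyhedra can have diameter $(2-o(1))n$.

\paragraph{The remaining residue classes.}
Two things are missing for a formula for $H_{pm}(n,d)$ with $d\ge4$. One is the finite list of values of $h_d$ that determines the rest through~\eqref{eq:periodic}. The other is the size of a largest divisible $d$-graph on $[n]$, together with an extremal example whose complement is sparse. The latter resembles the problem of exact packing numbers in design theory, and it looks like the harder of the two.

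\end{document}
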